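\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sspin}{\mathcal{S}_{\mathrm{spin}}}
\newcommand{\Ssat}{\mathcal{S}_{\mathrm{SAT}}}
\newcommand{\Gspin}{\Gamma_{\mathrm{spin}}}
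\newcommand{\Gsat}{\Gamma_{\mathrm{SAT}}}

\title{The Threshold of the Symmetric Overlap Gap Property for Tuples of Every Size: Ising $p$-Spin Glass and Random $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random optimization problem has the symmetric multi Overlap Gap Property ($m$-OGP) if, at some distance, it has no $m$ equidistant solutions. K{\i}z{\i}lda\u{g} located the onset of this property for fixed $m$, in the Ising $p$-spin glass as $p\to\infty$ and in random $k$-SAT when $k$ grows at least logarithmically in the number of variables. The case of constant $k$ was left open.

We determine the onset for large constant $k$ and $p$, uniformly over all $m\ge2$. In random $k$-SAT it is at clause density
$(1+o_k(1))\,2^k\ln2\,\bigl(\frac1m+\frac{(\log_2k)^2}{4k}\bigr)$,
and in the Ising $p$-spin glass it is at energy
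$(1+o_p(1))\bigl(\frac{2\ln2}{m}+\frac{\ln^2p}{2p}\bigr)^{1/2}$.
Hence the power of the symmetric $m$-OGP saturates as $m$ grows. In random $k$-SAT it stops a factor of order $\ln k$ above the density at which hardness is known by other means. We also show that an exact threshold exists for every fixed even $p$ and every $m$.

For random $k$-SAT we use a second moment with pairwise independent clause weights. It produces exact solutions with high probability and needs no sharp threshold theorem.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
This paper concerns the geometry of solutions in the Ising $p$-spin glass and in random $k$-SAT. In both models, solutions exist far beyond the range where efficient algorithms are known to find them. Much of the rigorous evidence that this gap is real comes from the Overlap Gap Property (OGP), introduced by Gamarnik and Sudan~\cite{GS14}; see the survey~\cite{Gam21}. One shows that some arrangement of $m$ solutions is absent, and that a successful stable algorithm would produce it. The simplest arrangement consists of $m$ points at a common pairwise distance. Its absence is the \emph{symmetric $m$-OGP}~\cite{RV17,GS17}.

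The presence of an OGP is usually proved by a first moment bound, which does not say whether a better argument would reach further. K{\i}z{\i}lda\u{g}~\cite{Kiz25} took up the converse problem of proving that the symmetric $m$-OGP is absent, and obtained thresholds for fixed $m$. That paper leaves open the case of constant $k$, lists fixed $p$ as a challenge, and asks when the improvement with $m$ saturates.

These questions are linked. In a hardness proof the model is given, and $m$ and the distance are chosen afterwards. To know what the method can achieve, one must therefore fix $p$ or $k$ first and treat all $m$ and all distances. We do this for both models. Our results are summarized in Section~\ref{sec:overview}, after the models are introduced.

\subsection{Ising Pure $p$-Spin Glass Model}
Let $p\ge2$, and let $\bJ\in(\R^n)^{\otimes p}$ have independent standard normal entries. The Hamiltonian on $\Sigma_n=\{-1,1\}^n$ is
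\[
H_n(\bs)=n^{-(p+1)/2}\ip{\bJ}{\bs^{\otimes p}},\qquad\text{so that}\qquad
\E[H_n(\bs)H_n(\bs')]=\frac1n\Bigl(\frac{\ip{\bs}{\bs'}}{n}\Bigr)^p .
\]
Its limiting maximum tends to $\sqrt{2\ln2}$ as $p\to\infty$~\cite{Tal00}, and we write energy levels as $\gamma\sqrt{2\ln2}$.

\paragraph{Overlap Gaps} Chen, Gamarnik, Panchenko and Rahman~\cite{CGPR19} proved a pairwise OGP for even $p\ge4$. Huang and Sellke~\cite{HS21} obtained tight hardness for Lipschitz algorithms from a branching OGP. Gamarnik, Jagannath and K{\i}z{\i}lda\u{g}~\cite{GJK23} proved the symmetric $m$-OGP for $\gamma>1/\sqrt m$ and large $p$. In the other direction, \cite{Kiz25} shows that for $\gamma<1/\sqrt m$, tuples with overlaps in a given window exist once $p$ is large in terms of $\gamma$, $m$ \emph{and the window}. This leaves open whether, for a given $p$, some other window is empty.

\subsection{Random $k$-SAT Model}
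A random clause consists of $k$ independent uniform variables $v_1,\dots,v_k\in[n]$ and an independent uniform $b\in\{0,1\}^k$. An assignment $\bs\in\{0,1\}^n$ violates it if $\bs(v_i)=b_i$ for all $i$. The formula $\Phi$ has $M=\lfloor\alpha n\rfloor$ independent clauses, and a \emph{solution} is an assignment that violates none of them. The satisfiability threshold is $\alpha=2^k\ln2-O_k(1)$~\cite{DSS22}, and we write densities as $\alpha=\gamma2^k\ln2$.

\paragraph{Algorithms and Overlap Gaps} Coja-Oghlan~\cite{Coj10} finds solutions efficiently up to density $(1-o_k(1))2^k\ln k/k$. Bresler and Huang~\cite{BH21} rule out low-degree polynomials above about $4.911\cdot2^k\ln k/k$ by means of an asymmetric OGP. Earlier, Gamarnik and Sudan~\cite{GS17} had proved a symmetric $m$-OGP for the not-all-equal variant above $(1+o_k(1))2^{k-1}\ln^2k/k$, with $m$ of order $k/\ln k$.

Less is known about absence. For $m=2$, Daud\'e, M\'ezard, Mora and Zecchina~\cite{DMMZ08} found a gap above $(1+o_k(1))2^{k-1}\ln2$ and gave a variational lower bound for the existence of pairs. They evaluated its large-$k$ asymptotics rigorously at distance $n/2$, and heuristically at other distances. For fixed $m$, \cite{Kiz25} identifies the threshold $\gamma=1/m$ when $k\ge C\ln n$. For constant $k$, the absence result there concerns assignments that may violate a positive fraction of the clauses.

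\subsection{Overview of Our Results}\label{sec:overview}
In all statements, $n\to\infty$ with $p$, $k$ and $m$ fixed. The error terms $o_p(1)$ and $o_k(1)$ are uniform in $m\ge2$.

\begin{theorem}[Informal, see Theorem~\ref{thm:spin}]\label{inf:spin}
In the Ising $p$-spin glass, the symmetric $m$-OGP sets in at energy
\[
(1+o_p(1))\sqrt{\frac{2\ln2}{m}+\frac{\ln^2p}{2p}} .
\]
\end{theorem}
For fixed $m$ this gives the threshold of~\cite{Kiz25}, with one value of $p$ now serving all windows. Once $m\gg p/\ln^2p$, the threshold levels off at $\ln p/\sqrt{2p}$. This exceeds the scale $\sqrt{2\ln p/p}$ of the shattering theorem of El Alaoui~\cite{EA24} by a factor of order $\sqrt{\ln p}$.

\begin{theorem}[Informal, see Theorem~\ref{thm:even}]\label{inf:even}
For every even $p\ge2$ and every $m\ge2$, the symmetric $m$-OGP has an exact threshold.
\end{theorem}

We turn to random $k$-SAT.
\begin{theorem}[Informal, see Theorem~\ref{thm:sat}]\label{inf:sat}
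In random $k$-SAT with constant $k$, the symmetric $m$-OGP sets in at density
\[
(1+o_k(1))\,2^k\ln2\,\Bigl(\frac1m+\frac{(\log_2k)^2}{4k}\Bigr).
\]
\end{theorem}
For fixed $m$, this extends the threshold $1/m$ of~\cite{Kiz25} to exact solutions and large constant $k$, as asked there. Minimizing over $m$ gives
\[
\Bigl(\frac1{4\ln2}+o_k(1)\Bigr)\frac{2^k\ln^2k}{k}.
\]
So in random $k$-SAT the extra logarithm seen in~\cite{GS17} is intrinsic to equidistant tuples. No choice of $m$ and of the distance reaches the order $2^k\ln k/k$ obtained in~\cite{BH21}. The same limitation applies to any ensemble version of the property that allows all $m$ points to solve the same instance.

\begin{theorem}[Informal, see Theorem~\ref{thm:shape}]\label{inf:shape}
If $m\le k$ and the density is below $(1-o_k(1))2^k\ln2/m$, then every realizable pattern of distances among $m$ points, symmetric or not, occurs among the solutions.
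\end{theorem}

\begin{remark}
Theorems~\ref{inf:spin} and~\ref{inf:sat} are sharp up to a factor tending to one as $p$ or $k$ grows. We prove that an exact threshold exists at a fixed parameter only for even $p$. For odd $p$ and for random $k$-SAT this remains open; see Section~\ref{sec:future}.
\end{remark}

\noindent{\bf Notation}\quad We write $d_H$ for Hamming distance, and w.h.p.\ for probability tending to one as $n\to\infty$. Entropy $\Ent$, mutual information $I(\cdot\,;\cdot)$, relative entropy $D$ and the binary entropy function $h$ use natural logarithms. Unsubscripted asymptotic notation refers to $n\to\infty$ and may depend on all other parameters. The terms $o_p(1)$ and $o_k(1)$, and the phrases ``large $p$'' and ``large $k$'', may depend on a fixed accuracy $\epsilon$ and on nothing else.

\section{The Threshold of the $m$-OGP: Ising $p$-Spin Glass Model}\label{sec:spin}
We use the tuples studied in~\cite{Kiz25}.
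\begin{definition}
Let $m\ge2$, $\gamma>0$ and $0<\eta<\xi<1$. The set $\Sspin(\gamma,m,\xi,\eta)$ consists of the tuples $\bs^{(1)},\dots,\bs^{(m)}\in\Sigma_n$ with the following properties.
\begin{itemize}
\item {\bf Energy:} $H_n(\bs^{(s)})\ge\gamma\sqrt{2\ln2}$ for all $s$.
\item {\bf Overlaps:} $n^{-1}\ip{\bs^{(s)}}{\bs^{(t)}}\in[\xi-\eta,\xi]$ for all $s\ne t$.
\end{itemize}
\end{definition}
Our thresholds differ from those of~\cite{Kiz25} in that $p$ is fixed before the window is chosen.
\begin{definition}\label{def:thr}
Fix $p$ and $m$. Call $\gamma$ \emph{admissible} if $\Sspin(\gamma,m,\xi,\eta)$ is w.h.p.\ nonempty for every pair $(\xi,\eta)$. Call it \emph{inadmissible} if this set is w.h.p.\ empty for some pair. Let $\gamma^-(p,m)$ be the supremum of the admissible values and $\gamma^+(p,m)$ the infimum of the inadmissible ones.
\end{definition}
By monotonicity in $\gamma$, we have $\gamma^-\le\gamma^+$. Set
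\[
\Gspin(p,m)=\sqrt{\frac1m+\frac{\ln^2p}{4p\ln2}} .
\]
\begin{theorem}\label{thm:spin}
For every $\epsilon\in(0,1)$ there is $P^*=P^*(\epsilon)$ such that the following hold for all $p\ge P^*$ and all $m\ge2$.
\begin{itemize}
\item[(a)] If $\gamma\ge(1+\epsilon)\Gspin(p,m)$, then for some $0<\eta<\xi<1$,
\[
\Pb[\Sspin(\gamma,m,\xi,\eta)\ne\varnothing]\le e^{-\Omega(n)}.
\]
\item[(b)] If $\gamma\le(1-\epsilon)\Gspin(p,m)$, then for all $0<\eta<\xi<1$,
\[
\Pb[\Sspin(\gamma,m,\xi,\eta)\ne\varnothing]\ge1-e^{-\Omega(n)}.
\]
\end{itemize}
In particular, $\gamma^\pm(p,m)=(1+o_p(1))\Gspin(p,m)$ uniformly in $m$.
\end{theorem}
See Section~\ref{pf:spin} for the proof. The next result needs no assumption that $p$ is large.
\begin{theorem}\label{thm:even}
For every even $p\ge2$ and every $m\ge2$, we have $\gamma^-(p,m)=\gamma^+(p,m)$.
\end{theorem}
The proof, in Section~\ref{pf:even}, is the superadditivity argument of Guerra and Toninelli~\cite{GT02}, carried out with Gordon's min-max inequality~\cite{Gor85}.

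\subsection{Proof Overview for Theorem~\ref{thm:spin}}
Part (a) is a first moment bound at overlap $1-\ln p/p$. For part (b) we count \emph{stars}, in which $m$ leaves are obtained from a center by flipping a fraction $\delta$ of its coordinates. The center carries entropy $\ln2$ and each leaf carries about $\delta\ln(1/\delta)$. These give the two terms of $\Gspin^2$. As in~\cite{Kiz25}, we use Frieze's argument~\cite{Fri90} to pass from a second moment bound to a high-probability statement by concentration.

The difficulty is uniformity in $m$, since the $m^2$ small correlations between leaves accumulate. If the leaves are sufficiently correlated, the average energy of the star is a good enough statistic. Otherwise we remove the contribution of the center, in the spirit of Subag's decomposition on bands~\cite{Sub18}. We do this separately in two halves of the tensor product. The covariances between two stars then factor, and Bessel's inequality bounds their row sums independently of $m$.

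\section{The Threshold of the $m$-OGP: Random $k$-SAT Model}\label{sec:sat}
\begin{definition}
Let $m\ge2$, $\gamma>0$ and $0<\eta<\xi\le\frac12$, and let $\Phi$ have density $\gamma2^k\ln2$. The set $\Ssat(\gamma,m,\xi,\eta)$ consists of the tuples $\bs^{(1)},\dots,\bs^{(m)}\in\{0,1\}^n$ with the following properties.
\begin{itemize}
\item {\bf Satisfiability:} every $\bs^{(s)}$ is a solution of $\Phi$.
\item {\bf Distances:} $n^{-1}d_H(\bs^{(s)},\bs^{(t)})\in[\xi-\eta,\xi]$ for all $s\ne t$.
\end{itemize}
\end{definition}
Define $\gamma^\pm_{\mathrm{SAT}}(k,m)$ as in Definition~\ref{def:thr}, and set
\[
\Gsat(k,m)=\frac1m+\frac{(\log_2k)^2}{4k}.
\]
\begin{theorem}\label{thm:sat}
For every $\epsilon\in(0,1)$ there is $K^*=K^*(\epsilon)$ such that the following hold for all fixed $k\ge K^*$ and all $m\ge2$.
\begin{itemize}
\item[(a)] If $\gamma\ge(1+\epsilon)\Gsat(k,m)$, then for some $0<\eta<\xi\le\frac12$,
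\[
\Pb[\Ssat(\gamma,m,\xi,\eta)\ne\varnothing]\le e^{-\Omega(n)}.
\]
\item[(b)] If $\gamma\le(1-\epsilon)\Gsat(k,m)$, then for all $0<\eta<\xi\le\frac12$,
\[
\Pb[\Ssat(\gamma,m,\xi,\eta)\ne\varnothing]=1-o(1).
\]
\end{itemize}
In particular, $\gamma^\pm_{\mathrm{SAT}}(k,m)=(1+o_k(1))\Gsat(k,m)$ uniformly in $m$.
\end{theorem}
The failure probability in (b) cannot be exponentially small. For constant $k$, an unsatisfiable subformula of bounded size appears with probability $n^{-O(1)}$. Parts (a) and (b) are proved in Sections~\ref{pf:sat-a} and~\ref{pf:sat-b}.

Up to $\gamma\approx1/m$, the proof does not use the symmetry of the tuple.
\begin{theorem}\label{thm:shape}
For every $\epsilon\in(0,1)$ there is $K^*=K^*(\epsilon)$ such that the following holds. Let $k\ge K^*$, $2\le m\le k$ and $\gamma\le(1-\epsilon)/m$, and let $\mu$ be any probability measure on $\{0,1\}^m$. Then w.h.p.\ there are solutions $\bs^{(1)},\dots,\bs^{(m)}$ with
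\[
d_H(\bs^{(s)},\bs^{(t)})=n\,\mu(x_s\ne x_t)+O(1)\qquad\text{for all }s,t.
\]
\end{theorem}
This includes all realizable distances above $\frac12$, a range not treated in~\cite{Kiz25}.

\subsection{Proof Overview for Theorem~\ref{thm:sat}}
\paragraph{The Critical Distance} A clause is violated by some member of a tuple with probability $2^{-k}$ times the expected number of distinct patterns that the tuple shows on $k$ random variables. Uniform points of a subcube of dimension $2\xi n$ are at distance about $\xi n$, and typically show at most about $2^{2\xi k}$ patterns. This number is $k$ when
\[
\xi=\xi_0:=\frac{\log_2k}{2k}.
\]
Below $\xi_0$, subcubes supply equidistant solutions at densities well above our threshold. Above $\xi_0$, we prove that \emph{every} equidistant tuple with $m\le k$ shows almost $m$ patterns. At distance $\xi_0$ each point carries entropy about $\frac12\xi_0\ln k$, which gives the second term of $\Gsat$.

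\paragraph{Pairwise Independent Weights} Achlioptas and Peres~\cite{AP04} weight solutions so that a single literal of a clause carries no bias. This makes the second moment ratio bounded, and Friedgut's theorem~\cite{Fri99} then gives high probability. The argument for pairs in~\cite{DMMZ08} follows the same route. We choose weights under which no \emph{pair} of positions carries a bias, a condition familiar from approximation resistance and planted problems~\cite{AM09,FPV18}. The ratio then tends to one. This gives high probability directly, and it shows that independent samples from the weighted measure are equidistant.

We use the method in three ways: for whole tuples when $m\le k$, for single assignments in a Hamming sphere, and for single assignments in a subcube. The last two yield tuples of every size.

\section{Future Directions}\label{sec:future}
\paragraph{Exact Thresholds} We do not know whether $\gamma^-_{\mathrm{SAT}}(k,m)=\gamma^+_{\mathrm{SAT}}(k,m)$ for fixed $k$. For single solutions, the existence of a limiting threshold for every $k$ was recently established~\cite{Car26,OAI26}. For pairs, \cite{DMMZ08} gives a sharp threshold that may depend on $n$. The same question is open for odd $p$, where the convexity used in Theorem~\ref{thm:even} fails. Recent work on non-convex vector spin glasses~\cite{Ho26,CHI26} may help, although our problem involves the minimum of $m$ energies and not their sum.

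\paragraph{Other Forbidden Structures} Theorem~\ref{thm:shape} shows that the symmetric arrangement is asymptotically optimal among all distance patterns when $m=o_k(k/\ln^2k)$. For larger $m$, it would be interesting to find the best pattern, and to decide whether one reaches the density $2^k\ln k/k$ of~\cite{Coj10}.

\section{Proofs}\label{sec:proofs}
\subsection{Auxiliary Results}
Let $\mu$ be a strictly positive probability measure on a finite set $\Omega$, and let $\pi=\mu\otimes\mu$. A \emph{coupling} is a probability measure $\nu$ on $\Omega^2$ with both marginals equal to $\mu$. We write $I(\nu)=D(\nu\|\pi)$ for its mutual information. Pinsker's inequality states that $D(\nu\|\pi)\ge\frac12\|\nu-\pi\|_1^2$.

Choose empirical distributions $\mu_N$ of sequences in $\Omega^N$ with $\|\mu_N-\mu\|_1=O(1/N)$. Let $\cT_N$ be the set of sequences with empirical distribution $\mu_N$. For $X,Y\in\cT_N$, let $\nu_{XY}$ be their joint empirical distribution.

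\begin{lemma}\label{lem:types}
If $X,Y$ are independent and uniform in $\cT_N$, then $\nu_{XY}$ takes $N^{O(1)}$ values, and
$\Pb[\nu_{XY}=\nu]\le N^{O(1)}e^{-ND(\nu\|\pi)}$.
\end{lemma}
\begin{proof}
We use the standard estimates of the method of types~\cite[Section~11.1]{CT06}. An i.i.d.\ sample from $\pi$ has empirical distribution $\nu$ with probability at most $e^{-ND(\nu\|\pi)}$. Both its marginal sequences lie in $\cT_N$ with probability at least $N^{-O(1)}$, and on this event they are independent and uniform.
\end{proof}

The next lemma is a standard consequence of convexity. Put
\[
\Psi(z)=\sum_{j\ge1}\frac{z^j}{2j(2j-1)},\qquad
\kappa(\delta)=\frac{\delta(1-\delta)}{1-2\delta}\ln\frac{1-\delta}{\delta},\qquad \kappa(\tfrac12)=\tfrac12 .
\]
Then $h(\frac{1-g}2)=\ln2-\Psi(g^2)$ for $|g|\le1$. The function $\Psi$ is convex and increasing on $[0,1]$, with $\Psi(z)\ge z/2$ and $\Psi(1)=\ln2$.

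\begin{lemma}\label{lem:info}
Let $U\in\{-1,1\}$ satisfy $\Pb[U=-1]=\delta\in(0,\frac12]$. Let $Y$ take finitely many values, and put $g=\E[U|Y]$. Then
\[
I(U;Y)\ge\kappa(\delta)\,\frac{\Var(g)}{\Var(U)}.
\]
If $\delta=\frac12$, then also $I(U;Y)\ge\Psi(\E g^2)$. The function $\kappa$ is increasing on $(0,\frac12]$, satisfies $\kappa\le h$, and is asymptotic to $\delta\ln(1/\delta)$ as $\delta\to0$.
\end{lemma}
\begin{proof}
Let $z=(1-2\delta)^2$. By convexity,
\[
I(U;Y)=\E\Psi(g^2)-\Psi(z)\ge\Psi(\E g^2)-\Psi(z)\ge\Psi'(z)\Var(g).
\]
Also $\Var(U)=1-z$, and
$(1-z)\Psi'(z)=\kappa(\delta)=\frac12-\sum_{j\ge1}z^j/(4j^2-1)$.
This gives both inequalities and the monotonicity. Taking $Y=U$ gives $\kappa\le h$, and the asymptotics follow from the formula for $\kappa$.
\end{proof}

Both first moment bounds use the following count.
\begin{lemma}\label{lem:count}
The number of $m$-tuples in $\{0,1\}^n$ with all pairwise distances at most $dn$ is at most
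\[
\exp\Bigl(n(1+o_d(1))\Bigl(\ln2+\frac{md}2\ln\frac1d\Bigr)\Bigr),
\]
where $o_d(1)\to0$ as $d\to0$, uniformly in $m\ge2$ and $n$.
\end{lemma}
\begin{proof}
Suppose $j_i$ members of the tuple have a one in coordinate $i$. Summing the distances gives $\sum_ij_i(m-j_i)/(m-1)\le mdn/2$. So for any $u\in(0,1)$ the number of tuples is at most
\[
u^{-mdn/2}\Bigl(\sum_{j=0}^m\binom mju^{j(m-j)/(m-1)}\Bigr)^n.
\]
Take $\theta=d^{1/4}$ and $u=d^{1/(1-\theta)}$. For $j\le\theta m$, the $j$th term is at most $\binom mjd^j$. For $\theta m<j\le m/2$, it is at most $(e/\theta)^jd^{j/2}=(e\theta)^j$. By the symmetry $j\leftrightarrow m-j$, for small $d$ the sum is at most $2((1+d)^m+6\theta)$. The logarithm of the count is therefore at most
$n\bigl(\ln2+md+6\theta+\frac{md}{2(1-\theta)}\ln\frac1d\bigr)$.
\end{proof}

Finally we record a special case of Gordon's inequality~\cite{Gor85}.
\begin{theorem}\label{thm:gordon}
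Let $(U_{i,s})$ and $(V_{i,s})$ be finite centered Gaussian arrays. Suppose that $\E U_{i,s}U_{i',t}\le\E V_{i,s}V_{i',t}$ for all indices, with equality when $i=i'$. Then
$\E\max_i\min_sU_{i,s}\ge\E\max_i\min_sV_{i,s}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:spin}}\label{pf:spin}
Write $\Gamma=\Gspin(p,m)$.

\paragraph{Part (a)} Take $\xi=1-\ln p/p$ and $\eta=1/p$. Passing to a subtuple, we may replace $m$ by $\min\{m,\lfloor p/\ln p\rfloor\}$. This changes $\Gamma$ by a factor $1+o_p(1)$.

Distances in the window are at most $dn$, with $d=(\ln p+1)/(2p)$. By Lemma~\ref{lem:count}, at most $\exp((1+o_p(1))nm\Gamma^2\ln2)$ tuples satisfy the overlap constraint. In each of them the energies have correlations at most $\xi^p\le1/p$, so their average has variance at most $(1+1/\ln p)/(mn)$. It exceeds $\gamma\sqrt{2\ln2}$ with probability at most $\exp(-(1-o_p(1))nm\gamma^2\ln2)$. A union bound proves (a).

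\paragraph{Concentration and Padding} For a closed interval $W\subset(0,1)$, possibly a point, let $T_n(W)$ be the maximum of $\min_sH_n(\bs^{(s)})$ over tuples with all overlaps in $W$. We use this notation only when such tuples exist. Each $H_n(\bs)$ is an $n^{-1/2}$-Lipschitz function of $\bJ$, and hence so is $T_n(W)$. As in~\cite{Kiz25}, Gaussian concentration~\cite[Theorem~2.26]{Wai19} gives
\begin{equation}\label{eq:conc}
\Pb\bigl[|T_n(W)-\E T_n(W)|\ge t\bigr]\le2e^{-nt^2/2}.
\end{equation}
The same bound holds for the maximum over any nonempty deterministic family of tuples.

If $W'$ lies in the interior of $W$ and $0\le n-n'=O(1)$, then
\begin{equation}\label{eq:pad}
\E T_n(W)\ge\E T_{n'}(W')-o(1).
\end{equation}
To see this, take an optimal tuple for the subtensor with indices in $[n']$, and append ones. For large $n$ its overlaps lie in $W$. Each energy is multiplied by $(n'/n)^{(p+1)/2}=1-o(1)$ and receives a centered Gaussian term of variance $O(n^{-2})$, conditionally on the subtensor. Since $\E T_{n'}(W')$ is bounded, \eqref{eq:pad} follows.

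\paragraph{Stars} Let $W=[\xi-\eta,\xi]$. Choose a rational $\delta\in(0,\frac12)$ such that, with $r=1-2\delta$, the number $q=r^2$ lies in the interior of $W$. Let $x_0$ be a uniform sign, and let $x_s=x_0\chi_s$ for $1\le s\le m$, where the $\chi_s$ are independent signs of mean $r$, independent of $x_0$. Let $\mu$ be the law of $x=(x_0,\dots,x_m)$.

We restrict $n$ to multiples of a common denominator of $\mu$, and take $\mu_n=\mu$. An element $X\in\cT_n$ has rows $X_0,\dots,X_m\in\Sigma_n$. The leaves $X_1,\dots,X_m$ have overlap $r$ with $X_0$ and overlap $q$ with each other. After padding, this shows that $T_n(W)$ is defined for all large $n$.

\begin{lemma}\label{lem:crit}
Let $(\cE_X)_{X\in\cT_n}$ be events such that $\min_{s\ge1}H_n(X_s)\ge E_0-n^{-1/4}$ on $\cE_X$. Suppose that for some $\Lambda$, uniformly in $X$ and $Y$,
\[
\Pb[\cE_X]\ge e^{-n\Lambda-o(n)},\qquad\Pb[\cE_X\cap\cE_Y]\le e^{-2n\Lambda+nI(\nu_{XY})}.
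\]
Then $\liminf_n\E T_n(W)\ge E_0$, where $n$ ranges over all integers.
\end{lemma}
\begin{proof}
Let $Z=\sum_X\ind_{\cE_X}$. Lemma~\ref{lem:types} gives $\E Z^2\le e^{o(n)}(\E Z)^2$, so $\Pb[Z>0]\ge e^{-o(n)}$. Comparing with~\eqref{eq:conc}, we get $\E T_n(\{q\})\ge E_0-o(1)$ along the permitted values of $n$. Now apply~\eqref{eq:pad}.
\end{proof}

By~\eqref{eq:conc}, part (b) follows from the next proposition, applied with $\epsilon/4$ in place of $\epsilon$.
\begin{proposition}\label{prop:spin}
Let $\epsilon\in(0,\frac14)$ and let $p$ be large. For all $m\ge2$ and all windows $W=[\xi-\eta,\xi]$,
\[
\liminf_n\E T_n(W)\ge\Gamma\sqrt{2(1-4\epsilon)\ln2}.
\]
\end{proposition}
\begin{proof}
Let $\rho=q^p$, and define $R_0\in(0,1)$ by $\Psi(R_0^2)=(1-\epsilon)\ln2$. Given $X,Y\in\cT_n$, write $\nu=\nu_{XY}$ and let $(x,y)\sim\nu$.

\paragraph{Case 1: $\rho\ge\ln^2p/p$} The average $\overline H_X=\frac1m\sum_{s\ge1}H_n(X_s)$ has variance $v/n$, where
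\[
v=\rho+\frac{1-\rho}m\ge\frac1m+\frac\rho2\ge\Gamma^2,\qquad v\ge\frac1p .
\]
It is independent of the differences $H_n(X_s)-\overline H_X$, which have variance at most $1/n$. Let $\Lambda=(1-\epsilon)\ln2$ and $E=\sqrt{2v\Lambda}$. Define
\[
\cE_X=\{\overline H_X\ge E,\ \ H_n(X_s)-\overline H_X\ge-n^{-1/4}\text{ for all }s\ge1\}.
\]
Then $\Pb[\cE_X]=e^{-n\Lambda-o(n)}$.

Let $R=\max_{s,t\ge1}|\ip{X_s}{Y_t}|/n$. By Lemma~\ref{lem:info}, $I(\nu)\ge\Psi(R^2)$. If $R\ge R_0$, then $I(\nu)\ge\Lambda$, and the bound $\Pb[\cE_X\cap\cE_Y]\le e^{-n\Lambda}$ is enough. If $R<R_0$, apply the exponential Markov inequality to $\overline H_X+\overline H_Y$ with parameter $nE/v$. The covariance of the two terms is at most $R^p/n$, so
\[
\Pb[\cE_X\cap\cE_Y]\le\exp(-2n\Lambda+2n\Lambda R^p/v).
\]
For large $p$ we have $2\Lambda R^p/v\le2pR^p\le R^2/2\le I(\nu)$. Lemma~\ref{lem:crit} applies with $E_0=E$, which settles this case.

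\paragraph{Case 2: $\rho<\ln^2p/p$} Now $1-q\ge(1-o_p(1))\ln p/p$. Since $\delta\ge(1-q)/4$, Lemma~\ref{lem:info} gives
\[
\kappa(\delta)\ge\bar\kappa:=(1-\epsilon)\frac{\ln^2p}{4p}.
\]
Write $p=p_1+p_2$ with $p_1,p_2\ge\lfloor p/2\rfloor$, and put $\hat X_s=X_s/\sqrt n$. For $j=1,2$ and $s\ge1$, define
\[
f_j(X,s)=\frac{\hat X_s^{\otimes p_j}-r^{p_j}\hat X_0^{\otimes p_j}}{\sqrt{1-q^{p_j}}},\qquad
G_s(X)=n^{-1/2}\ip{\bJ}{f_1(X,s)\otimes f_2(X,s)}.
\]
Because $q=r^2$, the vectors $f_j(X,1),\dots,f_j(X,m)$ are orthonormal, and for $s,t\ge1$,
\[
\ip{\hat X_t^{\otimes p_j}}{f_j(X,s)}=\sqrt{1-q^{p_j}}\,\ind\{s=t\}.
\]
Let $\beta=\prod_j\sqrt{1-q^{p_j}}=1-o_p(1)$. The variables $G_s(X)$ are thus independent $\mathcal N(0,1/n)$. They are also independent of the remainders $H_n(X_t)-\beta G_t(X)$, which have variance at most $1/n$. Define $E>0$ and $\cE_X$ by
\begin{gather*}
\frac{E^2}2=(1-2\epsilon)\Bigl(\frac{\ln2}m+\bar\kappa\Bigr),\\
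\cE_X=\{G_s(X)\ge E,\ \ H_n(X_s)-\beta G_s(X)\ge-n^{-1/4}\text{ for all }s\ge1\}.
\end{gather*}
Then $\Pb[\cE_X]=e^{-n\Lambda-o(n)}$ with $\Lambda=mE^2/2$. Also $\beta^2E^2\ge2(1-4\epsilon)\Gamma^2\ln2$ for large $p$. It remains to check the pair bound in Lemma~\ref{lem:crit}, which we then apply with $E_0=\beta E$.

Put
\[
B_j(s,t)=\ip{f_j(X,s)}{f_j(Y,t)},\qquad c_s=\sum_{t=1}^mB_1(s,t)B_2(s,t),\qquad e_s=\min\{1,2c_s\}.
\]
Let $A=\{s:2c_s\le1\}$. The sum $\sum_{s\in A}G_s(X)+\sum_tG_t(Y)$ has variance $(m+|A|+2\sum_{s\in A}c_s)/n$, and on $\cE_X\cap\cE_Y$ it is at least $(m+|A|)E$. The exponential Markov inequality with parameter $nE$ gives
\begin{equation}\label{eq:F}
\Pb[\cE_X\cap\cE_Y]\le e^{-2n\Lambda+nF},\qquad F=\frac{E^2}2\sum_{s=1}^me_s .
\end{equation}
We must show that $F\le I(\nu)$.

\emph{Two bounds on $e_s$.} Identify $\R^n$ with the functions of a uniform coordinate $i\in[n]$, under which the columns of $X$ and $Y$ have joint law $\nu$. Conditional expectation given $y$, or given $(x_0,y)$, is an orthogonal projection $\mathsf P$ that fixes every row of $Y$. Hence $\mathsf P^{\otimes p_j}$ fixes each $f_j(Y,t)$. By the Cauchy--Schwarz and Bessel inequalities,
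\begin{equation}\label{eq:bessel}
|c_s|\le\prod_{j=1}^2\Bigl(\sum_tB_j(s,t)^2\Bigr)^{1/2}\le\prod_{j=1}^2\|\mathsf P^{\otimes p_j}f_j(X,s)\|.
\end{equation}

First condition on $(x_0,y)$, and let $z_s=\Var(\E[\chi_s|x_0,y])/\Var(\chi_s)\in[0,1]$. The function $g=\E[x_s|x_0,y]$ satisfies $\E[gx_0]=r$ and $\E g^2=q+(1-q)z_s$. Therefore
\[
\|\mathsf P^{\otimes p_j}f_j(X,s)\|^2=\psi_j(z_s),\qquad\psi_j(z)=\frac{(q+(1-q)z)^{p_j}-q^{p_j}}{1-q^{p_j}}.
\]
The function $\psi_j$ is convex, $\psi_j(0)=0$, and $\psi_j(1-\epsilon)\le(1-\epsilon(1-q))^{p_j}\le\frac12$ for large $p$. So $2c_s\le z_s/(1-\epsilon)$ when $z_s\le1-\epsilon$. Since $e_s\le1$, in all cases
\begin{equation}\label{eq:e1}
e_s\le z_s/(1-\epsilon).
\end{equation}

Next condition on $y$ alone, and define $R\ge0$ by $R^2=\max_{0\le s\le m}\E[\E[x_s|y]^2]$. The $j$th factor on the right of~\eqref{eq:bessel} is at most $2R^{p_j}/\sqrt{1-q^{p_j}}$. Hence $e_s\le10R^p$ for large $p$. Together with~\eqref{eq:F} and~\eqref{eq:e1}, this gives
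\begin{equation}\label{eq:F2}
F\le(1-2\epsilon)\ln2\cdot\min\{1,10R^p\}+(1-\epsilon)\bar\kappa\sum_sz_s.
\end{equation}

\emph{Lower bounds on $I(\nu)$.} The variables $x_0,\chi_1,\dots,\chi_m$ are independent. By the chain rule, for any $s_*\in\{0,\dots,m\}$,
\[
I(\nu)\ge I(x_0,x_{s_*};y)+\sum_{s\ge1,\ s\ne s_*}I(\chi_s;x_0,y).
\]
Apply Lemma~\ref{lem:info}, first with $s_*=0$ and then with $s_*$ attaining $R$. We obtain
\[
I(\nu)\ge\bar\kappa\sum_sz_s,\qquad I(\nu)\ge\Psi(R^2),\qquad I(\nu)\ge\Psi(R^2)-\bar\kappa+\bar\kappa\sum_sz_s.
\]
If $R\ge R_0$, the third bound dominates~\eqref{eq:F2} as soon as $\bar\kappa\le\epsilon\ln2$. If $R<R_0$, then $10R^p\le\epsilon R^2/2\le\epsilon I(\nu)$ for large $p$. In that case~\eqref{eq:F2} and the first bound give $F\le\epsilon I(\nu)+(1-\epsilon)I(\nu)$. This completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:even}}\label{pf:even}
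Let $W'$ and $W$ be windows, with $W'$ in the interior of $W$. We claim that
\begin{equation}\label{eq:super}
\liminf_n\E T_n(W)\ge\limsup_n\E T_n(W').
\end{equation}
Fix a large $\ell$. The tuples in $\Sigma_\ell$ with overlaps in $W'$ have at most $(\ell+1)^{m^2}$ different overlap matrices $Q$. Let $T_\ell^Q$ be the max-min energy over tuples with matrix exactly $Q$. Each $T_\ell^Q$ satisfies~\eqref{eq:conc}, so for some $Q$,
\[
\E T_\ell^Q\ge\E T_\ell(W')-O\bigl(\sqrt{\ln\ell/\ell}\bigr).
\]
For $n=j\ell$, consider the tuples $X$ obtained by concatenating $j$ tuples $X^1,\dots,X^j$, each with matrix $Q$. Let $H_\ell^1,\dots,H_\ell^j$ be independent Hamiltonians, and put
\[
U_{X,s}=H_n(X_s),\qquad V_{X,s}=\frac1j\sum_{i=1}^jH_\ell^i(X_s^i).
\]
With $R_i=\ip{X^i_s}{Y^i_t}/\ell$, convexity of $R\mapsto R^p$ gives
\[
n\,\E U_{X,s}U_{Y,t}=\Bigl(\frac1j\sum_iR_i\Bigr)^p\le\frac1j\sum_iR_i^p=n\,\E V_{X,s}V_{Y,t}.
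\]
Equality holds when $X=Y$, since then every $R_i$ equals $Q_{st}$. Theorem~\ref{thm:gordon}, followed by optimizing each block separately, yields
\[
\E T_{j\ell}(W')\ge\E\max_X\min_sV_{X,s}\ge\E T_\ell^Q.
\]
By~\eqref{eq:pad}, $\liminf_n\E T_n(W)\ge\E T_\ell^Q$. Letting $\ell\to\infty$ along a suitable subsequence proves~\eqref{eq:super}.

Now let $0<\gamma'<\gamma<\gamma^+(p,m)$. Since $\gamma$ is not inadmissible, \eqref{eq:conc} forces $\limsup_n\E T_n(W')\ge\gamma\sqrt{2\ln2}$ for every window $W'$. By~\eqref{eq:super}, $\liminf_n\E T_n(W)\ge\gamma\sqrt{2\ln2}$ for every window $W$. By~\eqref{eq:conc} again, $\gamma'$ is admissible. Hence $\gamma^-\ge\gamma^+$. \qed

\subsection{Proof of Theorem~\ref{thm:sat}(a)}\label{pf:sat-a}
From now on, write
\[
a=\gamma\ln2=2^{-k}\alpha,\qquad h_k=\frac{\ln^2k}{4k\ln2},\qquad\text{so that}\qquad\Gsat(k,m)\ln2=\frac{\ln2}m+h_k.
\]
Take $\xi=(1+\frac\epsilon2)\log_2k/(2k)$ and $\eta=\xi/k$. Passing to a subtuple, we may assume $m\le k$. This changes $\Gsat$ by a factor $1+o_k(1)$.

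\begin{lemma}\label{lem:distinct}
Let $m\le k$, and let $\bs^{(1)},\dots,\bs^{(m)}$ have normalized pairwise distances in $[\xi-\eta,\xi]$. Let $v_1,\dots,v_k$ be independent uniform variables. For each $s$, the probability that $\bs^{(s)}$ agrees on $v_1,\dots,v_k$ with some other member of the tuple is $o_k(1)$.
\end{lemma}
\begin{proof}
Let $A_i$ be the set of $t\ne s$ such that $\bs^{(t)}$ agrees with $\bs^{(s)}$ on $v_1,\dots,v_i$. Condition on a nonempty value of $A_i$, and let $f=1-|A_{i+1}|/|A_i|$. Then $\xi-\eta\le\E f\le\xi$.

Write $d_{st}$ for the normalized distances. The probability that both $\bs^{(t)}$ and $\bs^{(t')}$ differ from $\bs^{(s)}$ at $v_{i+1}$ is
\[
\tfrac12(d_{st}+d_{st'}-d_{tt'})\ge\tfrac12(\xi-2\eta).
\]
Averaging over $t,t'\in A_i$ gives $\E f^2/\E f\ge\frac12-\frac1k$.

Fix $\lambda\in(0,1)$ so small that $(1+\frac\epsilon2)(1-2^{-\lambda})>\lambda\ln2$. The function $\varphi(f)=(1-(1-f)^\lambda)/f$ has a power series with positive coefficients, so it is convex and increasing on $[0,1]$. Jensen's inequality under the law of $f$ biased by $f$ gives
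\[
1-\E(1-f)^\lambda=\E[f\varphi(f)]\ge\E f\cdot\varphi\Bigl(\frac{\E f^2}{\E f}\Bigr)\ge(\xi-\eta)\varphi\Bigl(\frac12-\frac1k\Bigr).
\]
We iterate this $k$ times and use $\varphi(\frac12)=2(1-2^{-\lambda})$. The result is
\[
\Pb[A_k\ne\varnothing]\le\E|A_k|^\lambda\le k^{\lambda-(1+\epsilon/2)(1-2^{-\lambda})/\ln2+o_k(1)}=o_k(1).\qedhere
\]
\end{proof}

By the lemma, the tuple shows $(1-o_k(1))m$ distinct patterns in expectation. A random clause is therefore violated by some member with probability $(1-o_k(1))m2^{-k}$. Combining this with Lemma~\ref{lem:count}, we get
\[
\E|\Ssat|\le\exp\Bigl(n(1+o_k(1))\bigl(\ln2+(1+\tfrac\epsilon2)mh_k\bigr)-n(1-o_k(1))am+O(1)\Bigr).
\]
Since $am\ge(1+\epsilon-o_k(1))(\ln2+mh_k)$, this is $e^{-\Omega(n)}$ for large $k$. \qed

\subsection{Proofs of Theorem~\ref{thm:sat}(b) and Theorem~\ref{thm:shape}}\label{pf:sat-b}
\subsubsection*{A Second Moment Ratio Tending to One}
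Let $\Omega,\mu,\cT_N$ be as in Lemma~\ref{lem:types}, and let $k\ge3$. Call $w:\Omega^k\to[0,\infty)$ \emph{balanced} if, under $\mu^{\otimes k}$, its conditional mean given any two coordinates is identically one.

Let $(w_b)$ be a finite family of balanced functions, and put $u_b=w_b-1$. Consider $M$ independent constraints, where $M/N\to\alpha$. Each has independent uniform positions $v_1,\dots,v_k\in[N]$ and an independent label $b$ of law $Q_N$, where $Q_N\to Q$. For $X\in\Omega^N$, let $\mathcal W(X)$ be the product of $w_b(X(v_1),\dots,X(v_k))$ over the constraints. For a probability measure $\nu$ on $\Omega^2$, set
\[
C(\nu)=\E_{b\sim Q}\int u_b(x)u_b(y)\,d\nu^{\otimes k}(x,y).
\]

\begin{proposition}\label{prop:weights}
Suppose that $\alpha C(\nu)<I(\nu)$ for every coupling $\nu\ne\pi$. Then for each fixed $\ell\ge1$, w.h.p.\ there are $X^1,\dots,X^\ell\in\cT_N$ with $\mathcal W(X^i)>0$ for all $i$ and $\|\nu_{X^iX^j}-\pi\|_1\le N^{-2/5}$ for all $i\ne j$.
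\end{proposition}
\begin{proof}
Define $C_N$ as $C$, with $Q_N$ in place of $Q$. Write $\nu=\pi+\Delta$ and expand $\nu^{\otimes k}$. A term with at most two factors $\Delta$ contributes zero. Indeed, fixing two coordinates and integrating the others against $\pi$ gives a product of two conditional means of $u_b$, and these vanish. Hence, uniformly in $N$ and $\nu$,
\begin{equation}\label{eq:cubic}
|C_N(\nu)|=O(\|\Delta\|_1^3).
\end{equation}
In the same way, $\int u_b\,d\mu_N^{\otimes k}=O(N^{-3})$. So, uniformly over $X,Y\in\cT_N$,
\[
\E\mathcal W(X)=1+o(1),\qquad\E[\mathcal W(X)\mathcal W(Y)]\le(1+o(1))e^{MC_N(\nu_{XY})}.
\]

Call $(X,Y)$ \emph{far} if $\|\nu_{XY}-\pi\|_1>N^{-2/5}$. For pairs that are not far, $MC_N(\nu_{XY})=o(1)$ by~\eqref{eq:cubic}. For far pairs, we claim that
\[
D(\nu_{XY}\|\pi)-\frac MNC_N(\nu_{XY})\ge\frac14N^{-4/5}
\]
when $N$ is large. If $\|\Delta\|_1$ is below a small constant, this follows from Pinsker's inequality and~\eqref{eq:cubic}. Otherwise the left side is bounded below by a positive constant. This follows by compactness, because every limit point of such $\nu_{XY}$ is a coupling different from $\pi$.

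Let
\[
Z=\frac1{|\cT_N|}\sum_X\mathcal W(X),\qquad Z_{\rm far}=\frac1{|\cT_N|^2}\sum_{(X,Y)\text{ far}}\mathcal W(X)\mathcal W(Y).
\]
Lemma~\ref{lem:types} gives $\E Z_{\rm far}\le N^{O(1)}e^{-N^{1/5}/4}=o(1)$. It follows that $\E Z^2\le1+o(1)$, while $\E Z=1+o(1)$. So $Z\to1$ and $Z_{\rm far}\to0$ in probability. Sample $\ell$ independent elements of $\cT_N$ with probabilities proportional to $\mathcal W$. Some pair is far with conditional probability at most $\ell^2Z_{\rm far}/Z^2$, which is w.h.p.\ less than one.
\end{proof}

\subsubsection*{Spheres and Subcubes}
In this part, $\Omega=\{0,1\}$ and $\mu(1)=\delta\in(0,\frac12]$. A coupling is determined by its correlation $\varrho\le1$, through $\nu(z,z)=\mu(z)^2+\varrho\delta(1-\delta)$ for $z\in\{0,1\}$. Lemma~\ref{lem:info} gives
\begin{equation}\label{eq:corr}
I(\nu)\ge\kappa(\delta)\varrho^2.
\end{equation}

\begin{lemma}\label{lem:blocks}
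Let $S\subseteq[k]$ have size $j\ge3$, and suppose that $\bar c:=(1-\delta)^{\lfloor j/3\rfloor}\le\frac12$. For each $b\in\{0,1\}^S$ there is a balanced $w_b$, depending only on $x_S$ and vanishing when $x_S=b$, such that for uniform $b$ and every coupling $\nu$,
\[
\E_b\int u_b(x)u_b(y)\,d\nu^{\otimes k}\le2^{-j}(1-\bar c)^{-6}\max\{\varrho,0\}^3.
\]
\end{lemma}
\begin{proof}
Split $S$ into blocks $S_1,S_2,S_3$, each of size at least $\lfloor j/3\rfloor$. Let $c_i=\prod_{l\in S_i}\mu(b_l)\le\bar c$, and set
\[
g_i(x)=\frac{\ind\{x_{S_i}=b_{S_i}\}-c_i}{1-c_i},\qquad w_b=1-g_1g_2g_3.
\]
We have $|g_i|\le1$, so $w_b\ge0$, and $w_b=0$ when $x_S=b$. Each $g_i$ has mean zero, and any two coordinates miss one of the blocks. So $w_b$ is balanced. Moreover,
\[
\int u_b(x)u_b(y)\,d\nu^{\otimes k}=\prod_{i=1}^3\frac{\prod_{l\in S_i}\nu(b_l,b_l)-c_i^2}{(1-c_i)^2}.
\]
If $\varrho\le0$, all three factors are nonpositive. If $\varrho>0$, they are nonnegative, and the $i$th numerator has average $2^{-|S_i|}(A_\varrho^{|S_i|}-A_0^{|S_i|})$ over $b_{S_i}$. Here $A_\varrho=\nu(0,0)+\nu(1,1)$ is affine in $\varrho$, with $A_1=1$. By convexity, this average is at most $2^{-|S_i|}\varrho$.
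\end{proof}

\begin{proposition}[Spheres]\label{prop:sphere}
Let $k\ge3$ and $\delta\in(0,\frac12]$, and suppose that $\bar c=(1-\delta)^{\lfloor k/3\rfloor}\le\frac12$. Suppose that $M/n\to a2^k$, where $a<(1-\bar c)^6\kappa(\delta)$. Then for every $m$, w.h.p.\ there are $m$ solutions with all pairwise distances equal to $2\delta(1-\delta)n+o(n)$.
\end{proposition}
\begin{proof}
Use Lemma~\ref{lem:blocks} with $S=[k]$. An assignment of positive weight is then a solution. By~\eqref{eq:corr}, $a2^kC(\nu)<I(\nu)$ whenever $\varrho\ne0$. Apply Proposition~\ref{prop:weights} with $\ell=m$.
\end{proof}

\begin{proposition}[Subcubes]\label{prop:subcube}
Let $\epsilon\in(0,1)$ and let $k$ be large. Suppose that $a\le\ln^4k/k$ and $0<d\le(1-\epsilon)\log_2k/(2k)$. Then for every $m$, w.h.p.\ there are $m$ solutions with all pairwise distances equal to $dn+o(n)$.
\end{proposition}
\begin{proof}
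Let $\theta=2d$ and $L=\lfloor(1-\frac\epsilon2)\log_2k\rfloor$. Fix a set $V$ of $N=\lfloor\theta n\rfloor$ variables. For each clause, let $S\subseteq[k]$ be the set of its slots whose variables lie in $V$. Call the clause \emph{light} if $|S|\le L$.

We generate $\Phi$ as follows. First draw a random $(k-L)$-SAT formula $\Phi_0$ with $M$ clauses on the variables outside $V$. Independently, draw the sets $S$. If the $i$th clause is light, fill its first $k-L$ slots outside $S$ with the $i$th clause of $\Phi_0$. Fill all remaining slots independently, with uniform literals from $V$ or from its complement as $S$ prescribes. This gives the correct law.

The density of $\Phi_0$, divided by $2^{k-L}$, tends to $a2^L/(1-\theta)=o_k(1)$. By Proposition~\ref{prop:sphere} with $\delta=\frac12$, the formula $\Phi_0$ is w.h.p.\ satisfiable. Condition on a satisfiable $\Phi_0$, and fix a solution $\bs_0$ of it. This satisfies all light clauses.

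Call a clause \emph{active} if it is not light and all its literals outside $V$ are false under $\bs_0$. It remains to satisfy the active clauses using $V$. Given $|S|=j>L$, a clause is active with probability $2^{-(k-j)}$, and its literals in $V$ remain independent and uniform. Label an active clause by $S$ and its signs on $S$, and give it the weight of Lemma~\ref{lem:blocks} with $\delta=\frac12$. Give all other clauses the weight one. After adding unused positions in $V$, we are in the setting of Proposition~\ref{prop:weights}, with $M/N\to a2^k/\theta$. The law of the labels does not depend on $\Phi_0$, and
\[
C(\nu)\le64\cdot2^{-k}\,\Pb[\Bin(k,\theta)>L]\,\max\{\varrho,0\}^3.
\]
Since $k\theta\le(1-\epsilon)\log_2k$, the Chernoff bound gives $c=c(\epsilon)>0$ such that
\[
\Pb[\Bin(k,\theta)>L]\le k\theta\,\Pb[\Bin(k-1,\theta)\ge L]\le\theta k^{1-c}.
\]
Therefore, for large $k$ and $\varrho\ne0$,
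\[
\frac{a2^k}\theta C(\nu)\le64k^{-c}\ln^4k\cdot\varrho^2<\frac{\varrho^2}2\le I(\nu).
\]
Proposition~\ref{prop:weights} gives $m$ assignments to $V$ that satisfy the active clauses and have pairwise distances $N/2+o(n)$. Extend each of them by $\bs_0$.
\end{proof}

\subsubsection*{Whole Tuples}
We now take the columns of an $m$-tuple as the spins. We need one further information bound.

\begin{lemma}\label{lem:list}
Let $k\ge3$, and let $(U^i,Y^i)_{i\le k}$ be i.i.d.\ copies of $(U,Y)$, where $U\in\{0,1\}$ and $Y$ takes finitely many values. Let $\mathcal L\subseteq\{0,1\}^k$ be a set of at most $k$ strings determined by $Y^1,\dots,Y^k$. Then
\[
\Pb[(U^1,\dots,U^k)\in\mathcal L]\le\frac1k+e^3\exp\Bigl(-\frac{0.4\,k\,\Ent(U|Y)}{\ln k}\Bigr).
\]
\end{lemma}
\begin{proof}
Let $\omega_i$ be the conditional probability, given $Y^i$, of the observed value of $U^i$. The event that the string lies in $\mathcal L$ and $\prod_i\omega_i<k^{-2}$ has probability at most $k\cdot k^{-2}$. With $\lambda=1/\ln k$, Markov's inequality gives
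\[
\Pb\Bigl[\prod_i\omega_i\ge k^{-2}\Bigr]\le e^2(\E\omega_1^\lambda)^k.
\]
If $\omega_1\ge k^{-2}$, then $\lambda\ln(1/\omega_1)\le2$, and so $1-\omega_1^\lambda\ge0.4\lambda\ln(1/\omega_1)$. Given $Y^1$, at most one value of $U^1$ has probability below $k^{-2}$. Hence $\E[\ln(1/\omega_1);\,\omega_1<k^{-2}]\le2\ln k/k^2$. Since $\E\ln(1/\omega_1)=\Ent(U|Y)$, we get
\[
\E\omega_1^\lambda\le1-0.4\lambda\,\Ent(U|Y)+0.8k^{-2}.
\]
Raising this to the power $k$ proves the lemma.
\end{proof}

\begin{proposition}[Tuples]\label{prop:tuple}
Let $\epsilon\in(0,1)$, let $k$ be large, and let $2\le m\le k$. Let $\mu$ be a probability measure on $\{0,1\}^m$ that is invariant under complementing all $m$ bits. Suppose that $\bar h\in\{0\}\cup[h_k/2,h_k]$ satisfies
\[
\Ent_\mu(x_G)\ge\ln2+(|G|-1)\bar h\qquad\text{for all nonempty }G\subseteq[m].
\]
If $a\le(1-\epsilon)(\frac{\ln2}m+\bar h)$, then w.h.p.\ there is an $m$-tuple of solutions whose columns have empirical distribution $\mu+O(1/n)$.
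\end{proposition}
\begin{proof}
Let $\Omega$ be the support of $\mu$. We apply Proposition~\ref{prop:weights} with $\ell=1$, taking the sign vector $b\in\{0,1\}^k$ of a clause as its label. Note that $a\le1$ and $am\le\ln^2k$.

\paragraph{The Weights} Let $\Pi$ be the orthogonal projection of functions on the uniform cube $\{0,1\}^k$ onto Fourier degree at most two. There are at most $k^2$ characters of such degree, so $\|\Pi f\|_\infty\le k^2\E|f|$. For $P\subseteq\{0,1\}^k$ with $|P|\le k$, the map
\[
\phi\mapsto\Pi\bigl(\ind_P(1+\phi)\bigr)
\]
is therefore a contraction in the supremum norm, with constant $k^32^{-k}$. Its unique fixed point $\phi_P$ has degree at most two and satisfies $\|\phi_P\|_\infty\le\tau:=2k^32^{-k}$. Put
\[
\omega_P=\ind_{P^c}(1+\phi_P).
\]
Then $\omega_P\ge0$, it vanishes on $P$, and $\Pi\omega_P=1+\phi_P-\phi_P=1$. By uniqueness, $\omega_{P\oplus z}(b)=\omega_P(b\oplus z)$ for every $z\in\{0,1\}^k$.

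View $x\in\Omega^k$ as an $m\times k$ array, and let $P(x)\subseteq\{0,1\}^k$ be the set of its rows. Define $w_b(x)=\omega_{P(x)}(b)$. A tuple of positive weight consists of solutions.

To see that $w_b$ is balanced, condition on two columns of $x$. For any $z$ that vanishes at those two positions, the invariance of $\mu$ shows that $P(x)\oplus z$ has the same conditional law as $P(x)$. So the conditional mean of $w_b$ equals that of $\omega_{P(x)}(b\oplus z)$. The average of $\omega_P(b\oplus z)$ over all such $z$ is one, because $\Pi\omega_P=1$.

Finally, $|u_b(x)|\le\ind\{b\in P(x)\}+\tau$. Hence
\begin{equation}\label{eq:uu}
2^k\,\E_b|u_b(x)u_b(y)|\le|P(x)\cap P(y)|+8k^62^{-k}.
\end{equation}
We now verify that $\alpha C(\nu)<I(\nu)$ for every coupling $\nu=\pi+\Delta\ne\pi$.

\paragraph{Couplings with $I(\nu)\le1/50$} Pinsker's inequality gives $\|\Delta\|_1\le1/5$. Under $\pi$, a given bit of the first column equals a given bit of the second with probability $\frac12$. Under $\pi+z\Delta$ with $z\in[0,1]$, this probability is therefore at most $0.6$.

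As in~\eqref{eq:cubic}, the polynomial $z\mapsto C(\pi+z\Delta)$ and its first two derivatives vanish at zero. Its third derivative is a sum of at most $k^3$ integrals, each with three factors $\Delta$ and $k-3$ factors $\pi+z\Delta$. With three pairs of columns fixed, the mean of $|P(x)\cap P(y)|$ is at most $m^2\,0.6^{k-3}$. Taylor's theorem and~\eqref{eq:uu} give
\[
\alpha C(\nu)\le k^3\bigl(k^2\,0.6^{k-3}+8k^62^{-k}\bigr)\|\Delta\|_1^3<\tfrac12\|\Delta\|_1^2\le I(\nu)
\]
for large $k$.

\paragraph{Couplings with $I(\nu)>1/50$} Here let $(x,y)\sim\nu$ be a single pair of columns. Put
\[
\zeta=\frac{(\ln k)^{3/2}}k,\qquad G=\{s\in[m]:\Ent(x_s|y)\le\zeta\}.
\]
Sample a pair of arrays from $\nu^{\otimes k}$. For $s\notin G$, Lemma~\ref{lem:list} shows that row $s$ of the first array occurs among the rows of the second with probability at most
\[
\frac1k+e^{3-0.4\sqrt{\ln k}}=\frac{o_k(1)}{\ln^2k}.
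\]
Since $am\le\ln^2k$, the bound~\eqref{eq:uu} gives
\begin{equation}\label{eq:global}
\alpha C(\nu)\le a|G|+o_k(1).
\end{equation}

If $G$ is empty, the right side is less than $1/50$. Suppose that $G$ is nonempty and $\bar h=0$. Taking any $s\in G$, we have $I(\nu)\ge I(x_s;y)\ge\ln2-\zeta$, whereas $a|G|\le(1-\epsilon)\ln2$. Suppose finally that $G$ is nonempty and $\bar h\ge h_k/2$. Then $\zeta\le\epsilon\bar h$ for large $k$, so
\[
I(\nu)\ge\Ent(x_G)-|G|\zeta\ge\ln2-\bar h+(1-\epsilon)|G|\bar h\ge a|G|+\epsilon\ln2-h_k.
\]
In every case, $I(\nu)$ exceeds the right side of~\eqref{eq:global} for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Average $\mu$ with its image under complementation. This does not change any of the probabilities $\mu(x_s\ne x_t)$, and it makes every bit uniform. Apply Proposition~\ref{prop:tuple} with $\bar h=0$.
\end{proof}

\subsubsection*{Combining the Three Constructions}
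After renaming $\epsilon$, it suffices to prove Theorem~\ref{thm:sat}(b) when $\epsilon\in(0,\frac14)$ and
\[
a\le(1-3\epsilon)\Bigl(\frac{\ln2}m+h_k\Bigr).
\]
Let $d=\xi-\eta/2\in(0,\frac12)$. We need $m$ solutions with pairwise distances $dn+o(n)$.

Define $\delta\in(0,\frac12)$ by $2\delta(1-\delta)=d$. Let $\mu$ be the law of $(x_0\oplus\chi_s)_{1\le s\le m}$, where $x_0$ is a uniform bit, the $\chi_s$ are Bernoulli$(\delta)$, and all are independent. This measure is invariant under complementation, and $\mu(x_s\ne x_t)=d$ for $s\ne t$. For nonempty $G$ and any $s\in G$,
\[
\Ent(x_G)\ge\Ent(x_s)+\Ent(x_{G\setminus\{s\}}\,|\,x_s,x_0)=\ln2+(|G|-1)h(\delta).
\]

If $m\le k/\ln^3k$, then $mh_k=o_k(1)$, so $a\le(1-\epsilon)\ln2/m$. Proposition~\ref{prop:tuple} applies with $\bar h=0$.

If $m>k/\ln^3k$ and $d\le(1-\epsilon)\log_2k/(2k)$, then $a\le\ln^4k/k$. Proposition~\ref{prop:subcube} applies.

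In the remaining cases, $\delta\ge d/2>(1-\epsilon)\log_2k/(4k)$. By Lemma~\ref{lem:info}, for large $k$,
\[
h(\delta)\ge\kappa(\delta)\ge(1-2\epsilon)h_k,\qquad(1-\delta)^{\lfloor k/3\rfloor}=o_k(1).
\]
If $m\le k$, Proposition~\ref{prop:tuple} applies with $\bar h=(1-2\epsilon)h_k$. If $m>k$, then $a\le(1-3\epsilon+o_k(1))h_k$, and Proposition~\ref{prop:sphere} applies.

In each case, the lower bound on $k$ depends only on $\epsilon$. This completes the proof of Theorem~\ref{thm:sat}. \qed

\end{document}
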